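\documentclass{article}
\usepackage{amsfonts,amsmath}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ee{\varepsilon}

\begin{document}
\title{On the analyticity of streamlines of stationary two-dimensional Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract.} We give a short proof of Nadirashvili's theorem on the regularity of streamlines of steady planar ideal flows, with estimates that do not involve the vorticity.

\section{Introduction}

Consider a steady flow of an ideal fluid in a domain $\Omega\subset\R^2$. Its velocity $v=(v_1,v_2)\in C^1(\Omega)$ and its pressure $p$ satisfy
\begin{equation}\label{euler}
\left\{
\begin{array}{ll}
(v\cdot\nabla)v+\nabla p=0 &\mbox{in $\Omega$,}\\
\mathrm{div}\,v=0 &\mbox{in $\Omega$,}
\end{array}\right.
\end{equation}
so that $p\in C^1(\Omega)$ as well. We impose no boundary condition, and we assume that for some constant $c>1$
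\begin{equation}\label{speed}
c^{-1}<|v|<c\quad\mbox{in $\Omega$.}
\end{equation}
A streamline is a solution $\gamma(t)$ of the equation $\dot\gamma=v(\gamma)$.

The main theorem of Nadirashvili's paper [N], Theorem 1.1 there, makes three assertions about such flows. The streamlines are $C^\infty$ curves. Their $C^k$-norms at a point are bounded in terms of $c$, the distance to $\partial\Omega$ and the $L^1$-norm of the vorticity. They are real-analytic if $v\in C^{3,a}$, $a>0$. All three are contained in the following statement.

\medskip

{\bf Theorem 1.1.} {\it Let $v\in C^1(\Omega)$ satisfy \eqref{euler} and \eqref{speed}. Then every streamline $\gamma$ is real-analytic. If $\Omega$ contains the disk of radius $d$ centered at $\gamma(t)$, then
\begin{equation}\label{main}
|\gamma^{(k)}(t)|\le k!\,M^k d^{\,1-k},\qquad k=1,2,\dots,
\end{equation}
where $M$ depends only on $c$. The same holds when $\gamma$ is parametrized by arc length.}

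\medskip

For time-dependent flows with velocity in $C^{1,a}$, smoothness of particle paths is due to Chemin, [C], and analyticity to Serfati, [S]. In the steady case, Constantin and Escher, [CE], proved analyticity of the streamlines beneath a periodic water wave, using translation invariance in hodograph variables. Escher and Matioc, [EM], extended this to integrable vorticity by an induction on Schauder estimates. The proof in [N] obtains smoothness by an induction with single layer potentials, and analyticity by continuing solutions of complex wave equations.

The closest earlier work is that of Koch and Nadirashvili, [KN], where the hypothesis $v\in C^{3,a}$ was already removed. They treat bounded weak solutions which obey Bernoulli's law and satisfy $v_1>\delta>0$, and their radius of analyticity is controlled by $\sup|v|/\delta$. Their proof combines a hodograph transform, singular integral estimates adapted to coefficients that are only measurable in one variable, a theory of holomorphic extension for linear elliptic equations, and a fixed point argument. We do not consider weak solutions. On the other hand, \eqref{main} requires no assumption on the direction of $v$.

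Our proof works with the pair $U=(p,\theta)$, where $\theta$ is the angle of the velocity. This pair solves a Cauchy--Riemann type system, which gives a bound for $U$ in $W^{1,q}$ with some $q>2$. We then slide the points of a small disk along their streamlines, by an amount proportional to a parameter $\tau$. The key observation is formula \eqref{key}: the differential of the sliding map is an explicit analytic function of $\tau$ and of the {\it values} of the increment of $U$. The increment is therefore the fixed point of a contraction in $W^{1,q}$ which is holomorphic in $\tau$, and this gives analyticity and all the bounds \eqref{main} at once. The argument uses no hodograph transform, no Schauder theory, no induction on $k$ and no complexified domain, and $v$ is differentiated only once. Apart from Sobolev's inequalities and elementary facts on holomorphic functions and ordinary differential equations, we quote only the classical $L^q$ estimate for the Cauchy transform.

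Several ingredients are borrowed. The elliptic equation for $\theta$ was used by Hamel and Nadirashvili, [HN]. Its first order form, and the idea of bounding the pressure by a singular integral and then applying Caccioppoli's inequality, appear in the work of Gui, Li, Xie and Xu, [GLXX]. Lemma 2.1 is Bojarski's argument, [B]. Deducing analyticity from the dependence of a fixed point on an artificial parameter is the method of Masuda, [M], and Angenent, [An]; it was localized with truncated translations by Escher, Pr\"uss and Simonett, [EPS].

\section{Elliptic system for the pressure and the angle}

We write $z=x+iy$, $D_r=\{|z|<r\}$, $D=D_1$ and $\{f,g\}=f_xg_y-f_yg_x$. The letter $C$ denotes positive constants depending only on $c$.

Suppose that $v$ satisfies \eqref{euler} and \eqref{speed} in $D$. Write $v_1+iv_2=\rho e^{i\theta}$ with $\rho=|v|$ and $\theta\in C^1(D)$, and put $U=(p,\theta)$. In this section we identify $\R^2$ with $\C$. Then \eqref{euler} becomes
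$$v\,\partial_zv+\bar v\,\partial_{\bar z}v+2\partial_{\bar z}p=0,\qquad \partial_zv+\partial_{\bar z}\bar v=0.$$
Multiply the second equation by $v$. Adding the result to the first equation, and subtracting it from the first equation, we obtain
\begin{equation}\label{two}
(v^2)_z+(\rho^2+2p)_{\bar z}=0,\qquad p_{\bar z}+i\rho^2\theta_{\bar z}=0.
\end{equation}
In real form the second identity is
\begin{equation}\label{L}
LU=0,\qquad\mbox{where}\quad Lw=(\partial_xw_1-\rho^2\partial_yw_2,\ \partial_yw_1+\rho^2\partial_xw_2).
\end{equation}
We need two facts about this system.

\medskip

{\bf Lemma 2.1.} {\it There are an exponent $q>2$, depending only on $c$, and a real-linear operator $S:L^q(D;\R^2)\to W^{1,q}(D;\R^2)$ of norm at most $C$, such that $SLw=w$ for all $w\in C^1_c(D;\R^2)$.}

\medskip

{\bf Lemma 2.2.} {\it With the same $q$, we have $\|\nabla U\|_{L^q(D_{1/4})}\le C$.}

\medskip

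Both rest on the following textbook result, see [Ah], Chapter V, or [AIM], Chapter 4. For a function $g$ on $D$ let
$$Kg(z)=\frac1\pi\int_D\frac{g(\zeta)}{z-\zeta}\,dA(\zeta),\qquad Tg=(Kg)_z.$$

{\bf Proposition 2.3.} {\it For $2\le q<\infty$ the operator $K:L^q(D)\to W^{1,q}(D)$ is bounded, $(Kg)_{\bar z}=g$, and $K(w_{\bar z})=w$ for $w\in C^1_c(D)$. The norm of $T$ on $L^q(D)$ is at most a constant $\kappa_q$, and $\kappa_q\to1$ as $q\to2$.}

\medskip

{\bf Proof of Lemma 2.1.} With $w=w_1+iw_2$ we have
$$Lw=(1+\rho^2)(w_{\bar z}+\nu\,\overline{w_z}),\qquad \nu=\frac{1-\rho^2}{1+\rho^2},\qquad|\nu|\le\nu_0=\frac{c^2-1}{c^2+1}<1.$$
Fix $q>2$ with $\nu_0\kappa_q<1$. The operator $Ng=\nu\,\overline{Tg}$ has norm at most $\nu_0\kappa_q$ on $L^q(D)$, so $I+N$ is inverted by a Neumann series. For $w\in C^1_c(D)$ we have $w_z=T(w_{\bar z})$, and hence $Lw=(1+\rho^2)(I+N)w_{\bar z}$. Thus we may take $Sg=K(I+N)^{-1}\big(g/(1+\rho^2)\big)$.

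\medskip

{\bf Proof of Lemma 2.2.} Let $h=\rho^2+2p+T(v^2)$. By the first identity in \eqref{two}, $h_{\bar z}=0$ in the sense of distributions, so $h$ is holomorphic in $D$. Its imaginary part is that of $T(v^2)$, whose norm in $L^2(D)$ is at most $C$. Hence $|h'|\le C$ in $D_{3/4}$. Adding a constant to $p$ so that $\mathrm{Re}\,h(0)=0$, we get $\|p\|_{L^2(D_{3/4})}\le C$.

By \eqref{L}, $\{p,\theta\}=\rho^2|\nabla\theta|^2$ and $|\nabla p|=\rho^2|\nabla\theta|$. Fix $\varphi\in C_c^\infty(D_{3/4})$ equal to $1$ on $D_{1/2}$. We have $\int\{\varphi^2p,\theta\}=0$, as one sees by mollifying $\theta$ and integrating by parts. Therefore
$$\int\varphi^2\rho^2|\nabla\theta|^2=-2\int\varphi\,p\,\{\varphi,\theta\}\le C\|\varphi\nabla\theta\|_{L^2},$$
and so $\|\nabla U\|_{L^2(D_{1/2})}\le C$. By the Sobolev--Poincar\'e inequality, $\|U-m\|_{L^q(D_{1/2})}\le C$, where $m$ is the mean of $U$ over $D_{1/2}$.

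Finally, fix $\chi\in C^\infty_c(D_{1/2})$ equal to $1$ on $D_{1/4}$, and put $w=\chi\,(U-m)$. Since $LU=0$, we have $|Lw|\le C|\nabla\chi|\,|U-m|$. Hence $w=SLw$ has norm at most $C$ in $W^{1,q}(D)$, which gives the lemma.

\section{Analyticity of streamlines}

Since $q>2$, the space $W^{1,q}(D)$ embeds in $C(\bar D)$, and we may use on it the equivalent norm
$$\|w\|=\sup_D|w|+\|\nabla w\|_{L^q(D)}.$$
From now on $\R^2$ is no longer identified with $\C$. We regard it as a subspace of $\C^2$, and extend $S$ complex-linearly to $\C^2$-valued functions.

\medskip

{\bf Lemma 3.1.} {\it There is $\ee\in(0,1)$, depending only on $c$, with the following property. Let $v$ satisfy \eqref{euler} and \eqref{speed} in a neighborhood of $\bar D$, and let $\|U\|\le\ee$. Regard $\rho$ and $\theta$ on the streamline through $0$ as functions of the abscissa $x$. Then near $x=0$ they coincide with functions that are holomorphic and bounded by $C$ in the complex disk $|x|<\ee$.}

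\medskip

{\bf Proof.} {\it Step 1. Sliding along the streamlines.} Since $|\theta|\le1$, we have $v_1>0$ in $D$. Fix $\eta\in C_c^\infty(D)$ with $\eta(0)=1$. For small real $\tau$, let $\Phi(z)=(X(z),Y(z))$ be the point reached from $z$ at time $\tau\eta(z)$ under the flow of the $C^1$ field $v/v_1$. Thus $\Phi(z)$ lies on the streamline through $z$, and $X=x+\tau\eta$. The map $\Phi:D\to D$ is of class $C^1$, equals the identity outside the support of $\eta$, and tends to the identity in $C^1$ as $\tau\to0$. Hence
$$w=U\circ\Phi-U$$
belongs to $C^1_c(D;\R^2)$, and $\|w\|\to0$ as $\tau\to0$.

Let $P,\Theta,R$ be the compositions of $p,\theta,\rho$ with $\Phi$. By Bernoulli's law, which is the scalar product of the first equation of \eqref{euler} with $v$, the function $\rho^2+2p$ is constant on streamlines. Therefore
\begin{equation}\label{values}
P=p+w_1,\qquad\Theta=\theta+w_2,\qquad R=\sqrt{\rho^2-2w_1}.
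\end{equation}
The stream function $u$, defined in $D$ by $\nabla u=(-v_2,v_1)$, is also constant on streamlines. Differentiating $u\circ\Phi=u$ gives $R\cos\Theta\,\nabla Y-R\sin\Theta\,\nabla X=\nabla u$. Thus
\begin{equation}\label{key}
\nabla X=(1,0)+\tau\nabla\eta,\qquad\nabla Y=\tan\Theta\,\nabla X+\frac{(-v_2,v_1)}{R\cos\Theta}.
\end{equation}

{\it Step 2. The equation for $w$.} The system \eqref{L} can be written as
$$\{p,y\}+\rho^2\{\theta,x\}=0,\qquad-\{p,x\}+\rho^2\{\theta,y\}=0.$$
Since $\{f\circ\Phi,g\circ\Phi\}=(\{f,g\}\circ\Phi)\,\{X,Y\}$, it follows that
$$\{P,Y\}+R^2\{\Theta,X\}=0,\qquad-\{P,X\}+R^2\{\Theta,Y\}=0.$$
These equations are linear in $\nabla(P,\Theta)=\nabla(U+w)$. Expressing their coefficients by \eqref{values} and \eqref{key}, we bring them to the form
$$A(z,w(z),\tau)\,\nabla(U+w)=0,$$
where $A(z,\xi,\tau)$ is an explicit $2\times4$ matrix. For $\xi=0$, $\tau=0$, formula \eqref{key} gives $\nabla X=(1,0)$ and $\nabla Y=(0,1)$, so that $A(z,0,0)\nabla=L$.

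The entries of $A$ are polynomials in $\tau$, $\nabla\eta(z)$, $v(z)$ and
$$\big(\rho(z)^2-2\xi_1\big)^{\pm1/2},\qquad\sin(\theta(z)+\xi_2),\qquad1/\cos(\theta(z)+\xi_2).$$
As $c^{-1}<\rho<c$ and $|\theta|\le1$, there is $\delta>0$, depending only on $c$, such that for every $z\in D$ these functions, and hence $A$, are holomorphic and bounded by $C$ for $\xi\in\C^2$, $\tau\in\C$, $|\xi|,|\tau|<2\delta$. Put $B(z,\xi,\tau)=A(z,0,0)-A(z,\xi,\tau)$. By Cauchy's estimates,
\begin{equation}\label{B}
|B|\le C(|\xi|+|\tau|),\qquad|\partial_\xi B|\le C\qquad\mbox{for }|\xi|,|\tau|\le\delta.
\end{equation}
Since $LU=0$, the equation for $w$ reads $Lw=B(\cdot,w,\tau)\nabla(U+w)$. Since $w$ has compact support, Lemma 2.1 gives
\begin{equation}\label{fix}
w=F(w,\tau),\qquad\mbox{where}\quad F(w,\tau)=S\big[B(\cdot,w,\tau)\,\nabla(U+w)\big].
\end{equation}

{\it Step 3. Complex values of $\tau$.} Let $\ee\le\delta$, and let $\mathcal B$ be the closed ball $\|w\|\le\ee$ in $W^{1,q}(D;\C^2)$. The map $F$ is defined for all $w\in\mathcal B$ and all complex $\tau$ with $|\tau|<\ee$. It is holomorphic, because $B$ is holomorphic in $(\xi,\tau)$ with bounds uniform in $z$. We estimate the factor $B$ in the supremum norm and the gradient in $L^q$. Then \eqref{B} and $\|U\|\le\ee$ give, for $w,\tilde w\in\mathcal B$,
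$$\|F(w,\tau)\|\le C\ee^2,\qquad\|F(w,\tau)-F(\tilde w,\tau)\|\le C\ee\|w-\tilde w\|,$$
with $C$ independent of $\ee$. Fix $\ee$ so small that $C\ee\le1/2$. Then $F(\cdot,\tau)$ is a contraction of $\mathcal B$, and has a unique fixed point $w^\tau\in\mathcal B$. The successive approximations starting from $0$ are holomorphic in $\tau$ and converge uniformly. So $w^\tau$ is holomorphic in the disk $|\tau|<\ee$.

For real $\tau$ close to $0$, the function $U\circ\Phi-U$ lies in $\mathcal B$ by Step 1 and satisfies \eqref{fix}, so it equals $w^\tau$. (How close $\tau$ must be may depend on the flow; this plays no role.) Now $\Phi(0)$ is the point with abscissa $\tau$ on the streamline through $0$. By \eqref{values}, the speed and the angle at this point are
$$\sqrt{\rho(0)^2-2w_1^\tau(0)}\qquad\mbox{and}\qquad\theta(0)+w^\tau_2(0).$$
Both are holomorphic and bounded by $C$ for $|\tau|<\ee$. This proves the lemma.

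\medskip

{\bf Proof of Theorem 1.1.} The conditions \eqref{euler} and \eqref{speed} are invariant under rigid motions, and under the dilations which replace $v(z),p(z)$ by $v(\lambda z),p(\lambda z)$. Such a dilation replaces $\gamma(t)$ by $\lambda^{-1}\gamma(\lambda t)$, and preserves the form of \eqref{main}. So we may assume that $t=0$, $\gamma(0)=0$, $d=1$ and $\theta(0)=0$. We may also assume that $p(0)=0$.

Dilate once more, with $\lambda=r\le1/4$. By Lemma 2.2 the new flow satisfies $\|\nabla U\|_{L^q(D)}\le Cr^{1-2/q}$. Since $U(0)=0$, Morrey's inequality gives $\|U\|\le Cr^{1-2/q}$. Choose $r$, depending only on $c$, so that $\|U\|\le\ee$.

By Lemma 3.1, for small $t$ the streamline $\gamma(t)=(x(t),y(t))$ of the new flow solves
$$\dot x=\hat\rho(x)\cos\hat\theta(x),\qquad\dot y=\hat\rho(x)\sin\hat\theta(x),\qquad x(0)=y(0)=0,$$
where $\hat\rho$ and $\hat\theta$ are holomorphic and bounded by $C$ for $|x|<\ee$. By the existence and uniqueness theorem for holomorphic differential equations, $\gamma$ coincides near $t=0$ with a function that is holomorphic in a disk $|t|<\ee/C$ and satisfies $|\dot\gamma|\le C$ there. Thus $\gamma$ is real-analytic near $t=0$, and Cauchy's estimates give $|\gamma^{(k)}(0)|\le k!\,C^k$. Undoing the last dilation multiplies this bound by $r^{1-k}$, which gives \eqref{main}. For the parametrization by arc length we omit the factor $\hat\rho$ from the differential equations and argue in the same way. This completes the proof.

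\bigskip
\centerline{REFERENCES}

\medskip
\noindent [Ah] L.V. Ahlfors, {\it Lectures on Quasiconformal Mappings,} 2nd ed., Amer. Math. Soc., 2006.

\medskip
\noindent [An] S. Angenent, {\it Nonlinear analytic semiflows,} Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\medskip
\noindent [AIM] K. Astala, T. Iwaniec, G. Martin, {\it Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane,} Princeton University Press, 2009.

\medskip
\noindent [B] B. Bojarski, {\it Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients,} Mat. Sbornik 43(85) (1957), 451--503.

\medskip
\noindent [C] J.-Y. Chemin, {\it Perfect Incompressible Fluids,} Clarendon Press, Oxford, 1998.

\medskip
\noindent [CE] A. Constantin, J. Escher, {\it Analyticity of periodic traveling free surface water waves with vorticity,} Ann. of Math. 173 (2011), 559--568.

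\medskip
\noindent [EM] J. Escher, B.-V. Matioc, {\it On the analyticity of periodic gravity water waves with integrable vorticity function,} Differential Integral Equations 27 (2014), 217--232.

\medskip
\noindent [EPS] J. Escher, J. Pr\"uss, G. Simonett, {\it A new approach to the regularity of solutions for parabolic equations,} in: Evolution Equations, Lecture Notes in Pure and Appl. Math. 234, Dekker, 2003, 167--190.

\medskip
\noindent [GLXX] C. Gui, Q. Li, C. Xie, H. Xu, {\it Pressure estimates and classifications for steady $H^1_{\rm loc}$-solutions to two-dimensional incompressible Euler equations,} arXiv:2609.32647.

\medskip
\noindent [HN] F. Hamel, N. Nadirashvili, {\it A Liouville theorem for the Euler equations in the plane,} Arch. Rational Mech. Anal. 233 (2019), 599--642.

\medskip
\noindent [KN] H. Koch, N. Nadirashvili, {\it Partial analyticity and nodal sets for nonlinear elliptic systems,} arXiv:1506.06224.

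\medskip
\noindent [M] K. Masuda, {\it On the regularity of solutions of the nonstationary Navier--Stokes equations,} in: Approximation Methods for Navier--Stokes Problems, Lecture Notes in Math. 771, Springer, 1980, 360--370.

\medskip
\noindent [N] N. Nadirashvili, {\it On stationary solutions of two-dimensional Euler equation,} arXiv:1206.5312.

\medskip
\noindent [S] Ph. Serfati, {\it Structures holomorphes \`a faible r\'egularit\'e spatiale en m\'ecanique des fluides,} J. Math. Pures Appl. 74 (1995), 95--104.

\end{document}
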